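\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Cyclic vectors for linear cocycles and mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we ask when a linear difference system over a minimal
homeomorphism is equivalent to one scalar equation without apparent
singularities. We prove that every null--homotopic $SL_n(\C)$--cocycle is gauge
equivalent to a cocycle of companion matrices if the mean dimension of the base
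is less than $2-2/n$, and that this constant is optimal.

In mean dimension zero the same method characterizes the
$Sp(2d,\R)$--cocycles equivalent to Schr\"odinger cocycles on a strip at
energies between the ends of the spectrum. For quasi--periodic cocycles the
homotopy class is the only obstruction to either normal form, and the gauge
transformation is smooth or analytic whenever the cocycle is.
\end{abstract}

\section*{Introduction}

By the classical cyclic vector lemma, a linear system of differential or
difference equations over a field of functions reduces to a single scalar
equation (see \cite{K} and \cite{DV}, Lemma 1.3.1). The reduction divides by a
Wronskian or a Casoratian, whose zeros become apparent singularities. Over a
ring of functions this division is not allowed, and much less is known.
Differential modules have cyclic vectors locally in the Zariski topology
\cite{K}, and over a Banach algebra when the connection matrix is small
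\cite{P}. For difference systems the cross--section theorem of \cite{FRS},
\cite{SS} gives the scalar form, provided that the matrix of the system already
lies in the double coset of a Coxeter element.

We consider the global problem for the ring of continuous functions on a
minimal dynamical system $(X,T)$. A continuous map $A:X\to SL_n(\C)$, called a
cocycle, defines the systems $v_{j+1}=A(T^jx)v_j$. One looks for a continuous
gauge transformation $A(x)\mapsto B(Tx)^{-1}A(x)B(x)$ which turns $A$ into a
companion matrix. Since a Casoratian vanishes in real codimension two, general
position alone produces a cyclic vector only when $\dim X\le 1$.

The problem has a self--adjoint counterpart: which cocycles with values in
$Sp(2d,\R)$ are equivalent to the transfer matrices of a Schr\"odinger operator
on a strip of width $d$? The closest earlier result is the Projection Lemma of
Avila, Bochi and Damanik \cite{ABD1}, \cite{ABD2}. It treats $d=1$ and cocycles
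close to a Schr\"odinger cocycle. We recall that global statements for
$SL_2(\R)$ have also been known to specialists, and we claim no novelty for
$d=1$. To our knowledge the self--adjoint problem for $d\ge2$, and the cyclic
vector problem beyond general position, have remained open.

Companion matrices form an affine space, so $A$ must be equivalent to a
null--homotopic cocycle. Our main result says that this condition is sufficient
when the mean dimension of $(X,T)$ is less than $2-2/n$ (Theorem \ref{cyclic}),
and that there are counterexamples of mean dimension arbitrarily close to
$2-2/n$ (Theorem \ref{sharp}). In mean dimension zero the only further condition
for the Schr\"odinger form, at an energy between the ends of the spectrum, is an
inequality for the rotation numbers (Theorem \ref{schr}). It is superfluous for
uniquely ergodic systems if $d\ge3$, and for translations of tori for all $d$.
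In particular, every analytic quasi--periodic symplectic cocycle homotopic to a
constant is analytically equivalent to a Schr\"odinger cocycle on a strip
(Theorem \ref{reg}). No smallness or arithmetic assumption is needed.

The proofs rest on two observations. First, the noncompact part of a cocycle,
however large, can be moved into a small open set and absorbed there in a
bounded number of steps. Second, Morse theory allows us to slow the unitary part
down to the mean speed $\pi\mdim/(n-1)$, up to an arbitrarily small error, while
$n$ companion matrices can follow any unitary motion of length less than $2\pi$.
Comparing these two speeds gives the constant $2-2/n$.

\section{Gauge transformations of unitary cocycles}

In this section we bound the speed of a null--homotopic unitary cocycle, up to
gauge equivalence, in terms of the mean dimension. This bound will be used for
both normal forms in the next section.

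\subsection{Towers and cohomological equations}

Throughout, $T$ is a minimal homeomorphism of an infinite compact metric space
$X$, and $\mu$ ranges over the compact set of invariant probability measures.
Each $\mu$ has full support. Maps are assumed continuous. For maps $A,B$ from
$X$ to a Lie group we put
\[
A_N(x)=A(T^{N-1}x)\cdots A(x),\qquad A^B(x)=B(Tx)^{-1}A(x)B(x),
\]
and we call $A$ and $A^B$ {\em equivalent}, $A\sim A^B$. For a real function $f$
the symbol $f_N$ is a Birkhoff sum. Recall that $f$ is cohomologous to $f_N/N$,
and that $f_N\to+\infty$ uniformly if $\int f\,d\mu>0$ for all $\mu$.

A map is {\em supported in} an open set $U$ if it equals the unit element
outside a compact subset of $U$. A set $F$ is {\em $L$--sparse} if
$F,TF,\dots,T^{L-1}F$ are pairwise disjoint; then $\mu(F)\le1/L$. We write
$F^{[L]}$ for the union of these $L$ sets. Nonempty $L$--sparse open sets exist
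for every $L$.

Part (i) of the next lemma constructs almost invariant sections, in the
terminology of \cite{ABD2}. Part (ii) is Lindley's recursion from queueing
theory.

\begin{lemma}\label{coh}
(i) Let $U\subset X$ be open and nonempty, $Z$ a contractible space and
$\Phi:X\times Z\to Z$ a map. There is a map $z:X\to Z$ such that
$z(Tx)=\Phi(x,z(x))$ outside a compact subset of $U$.

(ii) Let $f,w\ge0$ and $\int f\,d\mu<\int w\,d\mu$ for all $\mu$. There is a
function $\psi$ such that $0\le f+\psi\circ T-\psi\le w$.

(iii) Let $F$ be closed and $L$--sparse. If two cocycles $A,A'$ agree outside
$F^{[L]}$ and $A_L=A'_L$ on $F$, then $A\sim A'$.
\end{lemma}

{\em Proof.} (i) Let $r_t:Z\to Z$ be a homotopy with $r_0=id$ and $r_1$
constant. Let $\varphi:X\to[0,1]$ be supported in $U$ and equal to $1$ on a
nonempty open set, and put $\Phi_x=r_{\varphi(x)}\circ\Phi(x,\cdot)$. By
minimality there is $R$ such that $\Phi_{T^{-1}x}\circ\dots\circ\Phi_{T^{-R}x}$
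is a constant map for every $x$. Its value $z(x)$ is continuous in $x$ and does
not change when $R$ increases. Hence $z(Tx)=\Phi_x(z(x))$.

(ii) The function $Q(x)=\max_{N\ge0}(f-w)_N(T^{-N}x)$ is continuous, because the
sums tend to $-\infty$ uniformly. It satisfies $Q\circ T=\max(0,Q+f-w)$. For
$\psi=-Q$ we get $f+\psi\circ T-\psi=\min(f+Q,w)$.

(iii) Put $B(T^jx)=A_j(x)A'_j(x)^{-1}$ for $x\in F$, $0\le j<L$, and $B=1$
outside $F^{[L]}$. By continuity $A=A'$ on $(\partial F)^{[L]}$, so $B=1$ there.
Thus $B$ is continuous, and $A^B=A'$. The lemma is proved.

\medskip
We also need towers which almost fill $X$ for all measures at once. This is a
form of the uniform Rokhlin property of \cite{N}. We derive it from the Voronoi
tilings of \cite{GLT}.

\begin{lemma}\label{tower}
For every $M\ge1$ and $\eta>0$ there are an $M$--sparse open set $W$ and a
compact set $F\subset W$ such that $M\mu(F)>1-\eta$ for all $\mu$.
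\end{lemma}

{\em Proof.} Let $L>2M/\eta$. Let $\varphi:X\to[0,1]$ be supported in an
$L$--sparse open set and equal to $1$ on a nonempty open set. Choose $R$ so that
every segment $x,\dots,T^Rx$ meets $\{\varphi=1\}$. For $k,t\in\Z$ put
\[
s_x(k,t)=(R^2+1)\varphi(T^kx)-(t-k)^2 .
\]
The maximum over $k$ is at least $1$. So a maximizer satisfies $\varphi(T^kx)>0$
and $|t-k|\le R$. We say that $k$ {\em wins} at $t$ if it is the only maximizer.
Let $W$ be the open set of those $x$ for which some $k\in M\Z$ wins at all of
$t=0,\dots,M-1$. Then $T^jx\in W$ if and only if some $k\equiv j \pmod M$ wins
at $j,\dots,j+M-1$. Hence $W$ is $M$--sparse.

For $k\ne k'$ the difference $s_x(k,t)-s_x(k',t)$ is a nonconstant affine
function of $t$. Therefore the $t$ for which $k$ is a maximizer form an interval
$I_k$, and $k$ wins on $I_k$ except possibly at the ends. So $T^tx\in W^{[M]}$
for all but at most $2M$ points $t\in I_k$. The interval $[0,N)$ is covered by
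at most $(N+2R)/L+1$ of the $I_k$. Averaging, we obtain
$M\mu(W)\ge1-2M/L>1-\eta$.

Finally, let functions $\chi_j\ge0$ supported in $W$ increase to its indicator
function. By compactness of the set of measures some $j$ satisfies
$M\int\chi_j\,d\mu>1-\eta$ for all $\mu$. We take $F=\supp\chi_j$. The lemma is
proved.

\medskip
Recall the definition of mean dimension \cite{LW}. For a finite open cover
$\alpha$ let ${\cal D}(\alpha)$ be the least dimension of the nerve of a finite
open refinement of $\alpha$. Then
\[
\mdim=\mdim(X,T)=\sup_\alpha\lim_{M\to\infty}
{\cal D}(\alpha\vee\dots\vee T^{-(M-1)}\alpha)/M .
\]
It vanishes if $X$ is finite--dimensional or $T$ is uniquely ergodic \cite{LW}.
A partition of unity gives the following consequence of the definition.

\medskip\noindent
$(*)$ {\em Let $H$ be a map from $X$ to a normed space and let $\epsilon>0$. For
all large $M$ there are a finite simplicial complex $Y$ of dimension at most
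$(\mdim+\epsilon)M$, a map $\varpi:X\to Y$, and maps $H^j$ on $Y$, affine on
each simplex, such that $\|H^j(\varpi(x))-H(T^jx)\|\le\epsilon$ for
$0\le j<M$.}

\subsection{Short paths in $SU(n)$}

Let $K=SU(n)$, $n\ge2$, and let ${\mathfrak h}$ be the space of traceless
Hermitian matrices. We equip it with the invariant norm
\[
|H|=\lambda_{\max}(H)-\lambda_{\min}(H).
\]
Paths $u$ in $K$ are assumed absolutely continuous. The velocity of $u$ is
$h_u=-i\dot uu^{-1}$, and its length is $\ell(u)=\int|h_u|$. A family of paths
starting at $1$ is called continuous if the velocities vary continuously in
$L^1$. For pointwise products we have
\begin{equation}\label{len}
\ell(uv)\le\ell(u)+\ell(v),\qquad \ell(u^{-1}v)=\int|h_u-h_v| .
\end{equation}
The {\em broken geodesic with steps} $H_1,\dots,H_q\in{\mathfrak h}$ starts at
$1$ and passes at equal time intervals through the points
$g_j=e^{iH_j}\cdots e^{iH_1}$, along the one--parameter subgroups generated by
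the steps.

The next proposition applies Bott's Morse theory of compact groups to families
with variable end points. For related estimates on products of exponentials see
\cite{Ph}.

\begin{proposition}\label{short}
Let $Y$ be a finite simplicial complex of dimension $m$, and let $u_y$,
$y\in Y$, be broken geodesics whose steps are affine on each simplex. This
family is homotopic, with fixed end points, to a family of paths of length at
most
\[
\frac{\pi m}{n-1}+\pi n+2 .
\]
\end{proposition}

{\em Proof.} After subdividing the steps we may assume that their operator norms
are less than $1$. The broken geodesics with $q$ steps of operator norm less
than $1$ form an open set ${\cal O}\subset K^q$ of points $(g_1,\dots,g_q)$. Our
family is a Lipschitz map $f:Y\to{\cal O}$. Consider the flow
\[
\frac{dg_j}{ds}=i(H_{j+1}-H_j)g_j\quad(j<q),\qquad \frac{dg_q}{ds}=0 .
\]
On each fibre $g_q=const$ it is the negative gradient flow of the analytic
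function $\frac12\sum{\rm tr}\,H_j^2$.

Put $H_0=H_1$ and $H_{q+1}=H_q$. Differentiating $e^{iH_j}=g_jg_{j-1}^{-1}$ we
find, for every unit eigenvector $v$ of $H_j$,
\[
\Big\langle \frac{dH_j}{ds}v,v\Big\rangle
=\langle(H_{j+1}+H_{j-1}-2H_j)v,v\rangle .
\]
Hence $\max_j\lambda_{\max}(H_j)$ does not increase and
$\min_j\lambda_{\min}(H_j)$ does not decrease. Let $\omega$ be $q$ times their
difference. Then $\omega$ does not increase, and it bounds the length. Moreover,
every forward trajectory stays in a compact subset of ${\cal O}$. By the theorem
of {\L}ojasiewicz \cite{Lo} it converges to a fixed point.

A fixed point is a geodesic $e^{itH}$, $0\le t\le1$, and there $\omega=|H|$. Let
$\lambda_a$ be the eigenvalues of $H$. By the Morse index theorem (\cite{M},
\S\S15, 16, 21), the index of this critical point in its fibre is
\[
2\sum_{a<b}\#\{k\ge1:2\pi k<|\lambda_a-\lambda_b|\}
\ \ge\ \frac{(n-1)|H|}{\pi}-n(n-1).
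\]
Here we used $\sum_{a<b}|\lambda_a-\lambda_b|\ge(n-1)|H|$. Call the fixed point
{\em long} if $|H|>\ell_0=\pi m/(n-1)+\pi n$. At a long fixed point the
linearized vector field has more than $m$ positive eigenvalues. By the
centre--stable manifold theorem (\cite{Sh}, Theorem III.7), the points whose
forward trajectories stay near it lie in a $C^1$ submanifold of codimension
greater than $m$. Countably many such neighbourhoods cover all long fixed
points. So the set ${\cal S}$ of points converging to long fixed points lies in
a countable union of $C^1$ submanifolds of codimension greater than $m$.

It follows that the set $\{gf(y)^{-1}:g\in{\cal S},\,y\in Y\}$ has measure zero
in the group $K^q$. Choose $\kappa\in K^q$ outside it and close to $1$. We
deform $f$ to $\kappa f$ through $\exp(s\log\kappa)f$ and then apply the flow.
On every trajectory $\omega$ eventually becomes less than $\ell_0+1$. By
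monotonicity and compactness this happens at a common time for all $y$.

The deformation multiplied the end points by $\exp(s\log\kappa_q)$. To undo this
we multiply the paths pointwise by the geodesic from $1$ to
$\exp(-s\log\kappa_q)$, whose length is less than $1$. The proposition is
proved.

\subsection{The speed of a unitary cocycle}

\begin{theorem}\label{speed}
Let $k:X\to SU(n)$ be null--homotopic, and let $w\ge0$ be a function such that
\[
\int w\,d\mu>\sigma:=\frac{\pi\mdim}{n-1}\quad\mbox{for all }\mu .
\]
There are maps $B:X\to SU(n)$ and $\gamma:X\times[0,1]\to SU(n)$ such that
$\gamma(x,0)=1$, $\gamma(x,1)=k^B(x)$, and $\gamma(x,\cdot)$ is a path with
speed at most $w(x)$. In particular, $k^B=1$ wherever $w=0$.
\end{theorem}

{\em Proof.} A {\em suspension} of $k$ is a continuous family of paths
$v_x:[0,1]\to K$ from $1$ to $k(x)$. Concatenating them along the orbit we get
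paths $u_x:\R\to K$ with $u_x(0)=1$ and
\begin{equation}\label{susp}
u_x(t+1)=u_{Tx}(t)k(x).
\end{equation}

First we make the mean length of a suspension close to $\sigma$. Since $k$ is
null--homotopic, $k=e^{iH_r}\cdots e^{iH_1}$ for some maps
$H_j:X\to{\mathfrak h}$. This gives a suspension by broken geodesics. Apply
$(*)$ to $(H_1,\dots,H_r)$ with the norm $\sum|H_j|$. By (\ref{len}) we get
$u_x=\bar u_{\varpi(x)}e_x$ on $[0,M]$, where $\bar u_y$ is a family as in
Proposition \ref{short} and $\ell(e_x)\le\epsilon M$. Applying that proposition
to $\bar u_y$, we obtain for large $M$ a homotopy $u_x^s$, $0\le s\le1$, with
fixed end points, such that
\[
u^0_x=u_x|_{[0,M]},\qquad \ell(u^1_x)\le(\sigma+6\epsilon)M .
\]
Let $C$ bound all the lengths $\ell(u^s_x)$ and $\ell(v_x)$.

Now take $F\subset W$ from Lemma \ref{tower}, and a function $\chi:X\to[0,1]$
supported in $W$ and equal to $1$ on $F$. For $x\in\supp\chi$ and $0\le j<M$
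replace $v_{T^jx}(t)$ by $u_x^{\chi(x)}(j+t)\,u_x^{\chi(x)}(j)^{-1}$. We get a
suspension $v'$ of a cocycle which is equivalent to $k$ by Lemma
\ref{coh}(iii), and
\[
\int\ell(v'_x)\,d\mu\le\sigma+6\epsilon+2\eta C .
\]
The constant $C$ does not depend on $\eta$, and
$\inf_\mu\int w\,d\mu>\sigma$. So we may assume from now on that the function
$f(x)=\ell(v_x)+\epsilon$ satisfies $\int f\,d\mu<\int w\,d\mu$ for all $\mu$.

It remains to change the time. Put $\tau_x(t)=\int_0^t(|h_{u_x}|+\epsilon)$ and
$\hat u_x=u_x\circ\tau_x^{-1}$. The paths $\hat u_x$ have speed at most $1$, and
$\hat u_x(t)$ is jointly continuous. Equation (\ref{susp}) becomes
$\hat u_x(t+f(x))=\hat u_{Tx}(t)k(x)$. By Lemma \ref{coh}(ii) there is $\psi$
such that $f'=f+\psi\circ T-\psi$ lies between $0$ and $w$. The maps
\[
B(x)=\hat u_x(\psi(x))^{-1},\qquad
\gamma(x,s)=\hat u_x(\psi(x)+sf'(x))\,B(x)
\]
have the required properties. The theorem is proved.

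\section{Normal forms}

In this section we construct the two normal forms. First we give a criterion
which covers both of them. Then we prove the cyclic vector theorem and show that
its constant is optimal. Finally, we treat Schr\"odinger cocycles and the
regularity of the gauge transformation.

\subsection{Companion matrices and Schr\"odinger matrices}

We consider two cases in parallel.

\medskip\noindent
(C) $G=SL_n(\C)$, $n\ge2$, and $b=n$. The set $\Sigma$ consists of the companion
matrices
\[
(y_1,\dots,y_n)\mapsto
(y_2,\dots,y_n,\,(-1)^{n-1}y_1+a_2y_2+\dots+a_ny_n),
\]
and $c\in\Sigma$ is the one with all $a_j=0$. The groups $N_\pm$ are the upper
and lower unitriangular groups, $N=N_-$, and ${\mathfrak d}$ is the space of
traceless diagonal matrices.

\medskip\noindent
(S) $G=Sp(2d,\R)$ and $b=2$. For real symmetric $d\times d$ matrices $V$ put
\[
u_+(V)=\begin{pmatrix}1&V\\0&1\end{pmatrix},\quad
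u_-(V)=\begin{pmatrix}1&0\\V&1\end{pmatrix},\quad
S_V=\begin{pmatrix}V&-1\\1&0\end{pmatrix}.
\]
Here $\Sigma=\{S_V\}$, $c=S_0$, $N_\pm=\{u_\pm(V)\}$, $N=N_+$, and
${\mathfrak d}$ consists of the block matrices $\diag(t,-t)$ with $t\in\R$.

\medskip
In both cases $c^b=\pm1$ and $\Sigma=N'c$ for an abelian subgroup $N'\subset N$.
The element $c$ normalizes ${\mathfrak d}$, and $\exp{\mathfrak d}$ normalizes
$N_\pm$. In case (C) a {\em $j$--th row operation} is a linear map which adds to
the coordinate number $j \bmod n$ a combination of the other coordinates, and
leaves those unchanged.

\begin{lemma}\label{steps}
The map $(S_1,\dots,S_b)\mapsto c^{-b}S_b\cdots S_1$ is a diffeomorphism of
$\Sigma^b$ onto $N_-N_+$ in case (C), and onto $N_+N_-$ in case (S).
\end{lemma}

{\em Proof.} In case (S) we have $S_{V_2}S_{V_1}=-u_+(V_2)u_-(-V_1)$. In case
(C) a companion matrix is $c$ times an arbitrary first row operation. Hence
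\begin{equation}\label{rows}
S_L\cdots S_1=c^LR_L\cdots R_1,
\end{equation}
where $R_j$ runs over all $j$--th row operations as $S_j$ runs over $\Sigma$.
Let $L=n$, and collect the coefficients of the $R_j$ in a matrix $a^-+a^+$ with
$a^\pm$ strictly triangular. The equation $y'=R_n\cdots R_1y$ reads
$y'=y+a^-y'+a^+y$. So $R_n\cdots R_1=(1-a^-)^{-1}(1+a^+)$. The lemma is proved.

\medskip
Let $U$ be an open subset of a compact metric space. A $G$--valued map is {\em
$(U,r)$--elementary} if it is a product of $r$ maps supported in $U$, each with
values in $N_+$ or in $N_-$. Factorizations of this kind were studied in
\cite{V}. We need only three easy cases.

\begin{lemma}\label{elem}
There are a number $r_0$ and a neighbourhood $O$ of $1\in G$, depending only on
$G$, such that a map $E$ supported in $U$ is $(U,r_0)$--elementary in each of
the following cases:

(i) $E$ takes values in $O$;

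(ii) $E$ takes values in positive definite matrices;

(iii) $G=SL_n(\C)$ and $E=gDg^{-1}$, with $D$ diagonal and $g\in G$ constant.
\end{lemma}

{\em Proof.} Let $\chi$ be a real function supported in $U$ and equal to $1$ on
$\supp E$. Every $g\in G$ is a product $\prod\exp\nu_j$ with $\nu_j$ in the Lie
algebras ${\mathfrak n}_\pm$ of $N_\pm$. In case (C) the number of factors is
bounded, by Gaussian elimination. Put $g^\chi=\prod\exp(\chi\nu_j)$.

Since the Lie algebra ${\mathfrak g}$ of $G$ is simple, there are
$g_1,\dots,g_p$ with $\sum\Ad(g_j){\mathfrak n}_+={\mathfrak g}$. The map
$(n_j)\mapsto\prod g_jn_jg_j^{-1}$ from $N_+^p$ to $G$ is a submersion at the
unit. Let $n_j(\cdot)$ be a section over a neighbourhood $O$, with $n_j(1)=1$.
Then (i) follows from
\begin{equation}\label{sub}
E=\prod_j g_j^\chi\,n_j(E)\,(g_j^\chi)^{-1}.
\end{equation}

Next, let $a$ be an invertible scalar or symmetric matrix. Whitehead's identity
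\[
\diag(a,a^{-1})=u_+(a-1)\,u_-(\chi)\,u_+(a^{-1}-1)\,u_-(-\chi a)
\]
holds wherever $\chi=1$ or $a=1$. A diagonal matrix in $SL_n$ is a product of
$n-1$ such $2\times2$ blocks, and $gDg^{-1}=g^\chi D(g^\chi)^{-1}$. This proves
(iii). Finally, a positive definite $E$ has a continuous Gauss decomposition
$n_-Dn_+$. Here $D$ is diagonal in case (C), and $D=\diag(a,a^{-1})$ with $a$
symmetric in case (S). This gives (ii). The lemma is proved.

\medskip
In case (C) the next statement is the cross--section theorem for difference
operators, which goes back to Steinberg's theorem on conjugacy classes. We
include the short proof.

\begin{lemma}\label{cross}{\bf (cf. \cite{FRS}, \cite{SS})}
Every cocycle $A$ with values in $NcN$ is equivalent to a $\Sigma$--valued
cocycle $S$ such that $S(x)=A(x)$ whenever $A(x),\dots,A(T^{b-1}x)\in\Sigma$.
\end{lemma}

{\em Proof.} In case (S) write $A=u_+(V)\,c\,u_+(V')$. The gauge transformation
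$u_+(-V')$ gives $S_{V+V'\circ T}$. In case (C) the matrix $A(x)$ has ones on
the superdiagonal and zeros above it. Let $\Xi(x)$ be the matrix whose rows are
the first rows of $1,A_1(x),\dots,A_{n-1}(x)$. It is lower unitriangular, and
$\Xi(Tx)A(x)\Xi(x)^{-1}\in\Sigma$. Moreover, $\Xi(x)=1$ if
$A(x),\dots,A(T^{n-2}x)\in\Sigma$. The lemma is proved.

\medskip
We call a $\Sigma$--valued cocycle $S$ {\em regular} if for some $x$ and $L$ the
product map $\Sigma^L\to G$ is a submersion at $(S(x),\dots,S(T^{L-1}x))$.

The following criterion uses gauge transformations with values in the Cartan
subgroup. Such transformations, and the operator formed from the shift and the
Coxeter element, occur in the difference Drinfeld--Sokolov reduction \cite{SS},
\cite{S}. In our setting that operator is not invertible, and we solve the
corresponding equation only outside $U$.

\begin{proposition}\label{crit}
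There is a number $q$, depending only on $G$, with the following property. Let
$U$ be a nonempty open set with $q$--sparse closure, and let
\[
A=e^\delta\,S\,E ,
\]
where $\delta:X\to{\mathfrak d}$, the map $S:X\to NcN$ equals $c$ on
$\overline U^{[q]}$, and $E$ is $(U,2r_0)$--elementary. Then $A$ is equivalent
to a regular $\Sigma$--valued cocycle which equals $c$ at $b$ consecutive points
of some orbit.
\end{proposition}

{\em Proof.} By Lemma \ref{coh}(i) there is $\beta:X\to{\mathfrak d}$ such that
$\delta'=\delta+c\beta c^{-1}-\beta\circ T$ is supported in $U$. Put
$S'=e^{-c\beta c^{-1}}Se^\beta$. This map takes values in $NcN$ and equals $c$
on $\overline U^{[q]}$. We have
\[
A^{e^\beta}=S'E',\qquad E'=e^{c^{-1}\delta'c}\,e^{-\beta}Ee^\beta ,
\]
and $E'$ is $(U,3r_0)$--elementary by Lemma \ref{elem}. We append to its
factorization the factorization (\ref{sub}) of the constant map $1$, with
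$\chi(x_0)=1$ at some $x_0\in U$. This gives $E'=E_{4r_0}\cdots E_1$.

Put $q'=4r_0b$ and $q=q'+2b$. For $x\in\overline U$ we have
\[
(S'E')_{q'}(x)=(c^bE_{4r_0}(x))\cdots(c^bE_1(x)).
\]
By Lemma \ref{steps} this is a product of $q'$ elements of $\Sigma$ which depend
continuously on $x$ and equal $c$ near $\partial U$. We place them at
$x,\dots,T^{q'-1}x$. By Lemma \ref{coh}(iii) we get an equivalent cocycle, and
its values lie in $NcN$. At $x_0$ the product map $\Sigma^{q'}\to G$ is a
submersion, as one sees by varying the factors $n_j$ in (\ref{sub}).

It remains to apply Lemma \ref{cross}. It does not change the values at $T^jx_0$
for $0\le j<q'+b$, and the last $b$ of these equal $c$. The proposition is
proved.

\subsection{The cyclic vector theorem}

A {\em cyclic vector} for $A:X\to SL_n(\C)$ is a continuous row vector $\xi$
such that the matrix $\Xi(x)$ with rows $\xi(T^jx)A_j(x)$, $0\le j<n$, is
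invertible for every $x$. In that case the substitution $y_j=\xi(T^jx)v_j$ turns
the system $v_{j+1}=A(T^jx)v_j$ into a scalar equation of order $n$ without
singularities.

Put $\Delta=\det\Xi$ and $B=\Xi^{-1}\diag(\Delta,1,\dots,1)$. The matrix
$\Xi(Tx)A(x)\Xi(x)^{-1}$ differs from an element of $\Sigma$ only by the factor
$\Delta(Tx)/\Delta(x)$ in its lower left entry. It follows that
\begin{equation}\label{DS}
A^B=DS,\qquad D=\diag(\Delta^{-1},1,\dots,1,\Delta)\circ T,\qquad
S:X\to\Sigma .
\end{equation}

\begin{theorem}\label{cyclic}
Suppose that $\mdim(X,T)<2-2/n$. For a cocycle $A:X\to SL_n(\C)$ the following
conditions are equivalent:

(i) $A$ has a cyclic vector;

(ii) $A$ is equivalent to a null--homotopic cocycle;

(iii) $A$ is equivalent to a cocycle of companion matrices.

\noindent The cocycle in (iii) can be chosen regular.
\end{theorem}

{\em Proof.} Clearly (iii) implies (i). Formula (\ref{DS}) shows that (i)
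implies (ii), because $\Sigma$ is contractible and every map $\C^*\to SL_n(\C)$
is null--homotopic. Assume now that $A$ is null--homotopic.

The hypothesis means that $\sigma=\pi\mdim/(n-1)<2\pi/n$. Choose $w_0<2\pi$ and
$\eta>0$ with $w_0((1-\eta)/n-\eta)>\sigma$. Take $F\subset W$ from Lemma
\ref{tower} with $M=n$. Let $U,U'$ be nonempty open sets such that
$\overline U\subset U'$ and $U'$ is $L$--sparse, where $L\ge q$ and
$(n+q)/L<\eta$. There is a function $0\le w\le w_0$ which is supported in
$W\setminus\bigcup_{-n<j<q}T^j\overline U$ and equals $w_0$ on
$F\setminus\bigcup_{-n<j<q}T^jU'$. It satisfies $\int w\,d\mu>\sigma$ for all
$\mu$.

{\em Step 1.} Apply Lemma \ref{coh}(i) to the contractible space of positive
definite matrices in $G$, with $\Phi(x,z)=A(x)zA(x)^*$. The gauge transformation
$z^{1/2}$ makes $A$ unitary outside a compact subset of $U$. By the polar
decomposition we may therefore assume that
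\begin{equation}\label{kp}
A=kp,
\end{equation}
where $k$ is unitary and null--homotopic, and $p$ is positive definite and
supported in $U$. A unitary gauge transformation $B$ replaces $k$ by $k^B$ and
$p$ by $B^{-1}pB$. So by Theorem \ref{speed} we may assume that $k(x)$ is joined
to $1$ by paths $\gamma(x,\cdot)$ of speed at most $w(x)$.

{\em Step 2.} Write $c=e^{iH_0}$ with $H_0\in{\mathfrak h}$. By Lemma
\ref{coh}(i) there is a real function $\psi$ such that
$\varphi=\psi-\psi\circ T-1$ is supported in $U$. The gauge transformation
$e^{i\psi H_0}$ takes $kp$ to $c\,e^{i\varphi H_0}k'p'$, where $k',p'$ are
pointwise unitary conjugates of $k,p$. Since $k'=1$ on $U$, this cocycle equals
\[
c\,k'E,\qquad E=e^{i\varphi H_0}p' .
\]
By Lemma \ref{elem} the map $E$ is $(U,2r_0)$--elementary.

{\em Step 3.} We claim that all principal minors of a path $u$ which starts at
$1$ and has length less than $\pi$ are nonzero. Indeed, after multiplying $u$ by
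a scalar path we may assume that its velocity has operator norm $|h_u|/2$. Then
every unit vector $v$ travels a distance less than $\pi/2$ on the sphere. So
${\rm Re}\langle uv,v\rangle>0$, and the claim follows.

Cutting the conjugated paths $\gamma$ at $s=1/2$, we write $k'=k_2k_1$. Each
factor is the end point of a family of paths of length at most $w/2<\pi$. By the
claim we have Gauss decompositions $k_2\in N_-e^{\mathfrak d}N_+$ and
$k_1\in N_+e^{\mathfrak d}N_-$. The logarithms of their diagonal parts are
defined by continuation along the paths. Hence
\[
k'=e^\delta\,n_-n_+n_-',
\]
where $\delta$ and the triangular factors are continuous, and are trivial where
$w=0$.

The set $\supp w$ is $n$--sparse, and $(\supp w)^{[n]}$ is disjoint from
$\overline U^{[q]}$. So on $\supp w$ Lemma \ref{steps} gives
\[
(ck'E)_n=c^nk'=(e^\delta S_n)\,S_{n-1}\cdots S_2\,(S_1n'_-),
\]
where the $S_j$ take values in $\Sigma$ and equal $c$ where $w=0$. We place
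these $n$ factors on the tower over $\supp w$. By Lemma \ref{coh}(iii) we obtain
an equivalent cocycle, and it has the form required in Proposition \ref{crit}.
The theorem is proved.

\subsection{Optimality of the constant}

We now construct cocycles without cyclic vectors. The minimal systems are those
of \cite{LW}. The idea of carrying a topological obstruction on their free
coordinates is taken from \cite{GK} and \cite{LT}.

Identify $\mathbb P=\C P^{n-1}$ with the set of orthogonal projections of rank
one. Fix a unit vector $e$ and $P_0\in\mathbb P$ with $P_0e=0$, and consider the
loops
\[
\gamma_P(t)=e^{2\pi itP}e^{-2\pi itP_0}\in SU(n),\qquad 0\le t\le1 .
\]
For $m\ge2$ let ${\cal C}=(\mathbb P^m\times[0,1])/(\mathbb P^m\times0)$ be the
cone with base $\mathbb P^m\times1$. Define $a:{\cal C}\to SU(n)$ by
$a(P_1,\dots,P_m,t)=\gamma_{P_m}(t)\cdots\gamma_{P_1}(t)$. Note that $a=1$ on
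the base.

\begin{lemma}\label{obstr}
Let $I$ be a finite ordered set and let $\kappa_i\in SU(n)$, $i\in I$. Suppose
that on ${\cal C}^I$
\[
g(y):=\prod_{i\in I}\kappa_i\,a(y_i)\,\kappa_i^{-1}=R_L(y)\cdots R_1(y),
\]
where $R_j(y)$ is a $j$--th row operation depending continuously on $y$. Then
$m|I|\le L/n+1$.
\end{lemma}

{\em Proof.} For a family of loops $\alpha:Y\times S^1\to\C^n\setminus0$ let
$\theta(\alpha)\in H^{2n-2}(Y,\Z)$ be the slant product with $[S^1]$ of the
pullback of the generator of $H^{2n-1}(\C^n\setminus0)$. This class is a
homotopy invariant, and it is additive under concatenation of based loops. It
vanishes if all the loops miss a fixed ray, since the complement of a ray is
contractible.

Put $h=m|I|$, and let $Y=\mathbb P^h\subset{\cal C}^I$ be the product of the
bases. For $y\in{\cal C}^I$ we define two paths from $e$ to $g(y)e$. The path
$\alpha_y$ is obtained by scaling all cone coordinates from $0$ to their values.
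The path $\beta_y$ is the broken line through the points $R_j\cdots R_1e$. It
avoids $0$, because a row operation does not move a vector whose other $n-1$
coordinates vanish. Over $Y$ both paths are loops. Since ${\cal C}^I$ is
contractible, $\theta(\alpha|_Y)=\theta(\beta|_Y)$. Denote this class by
$\theta$.

The map $(P,t)\mapsto\gamma_P(t)e=e+(e^{2\pi it}-1)Pe$ from
$\mathbb P\times S^1$ to the unit sphere has degree $\pm1$. Indeed, it is
bijective over the complement of $e$: for a point $v\ne e$ the image of $P$ must
be spanned by $v-e$, and this determines $t$. Conjugation by a constant does not
change the homotopy class of a family of loops in $SU(n)$, and a pointwise
product of loops is homotopic to their concatenation. So $\theta$ is, up to
sign, the sum of the point classes of the $h$ factors $\mathbb P$. Hence
$\theta^h\ne0$.

Now define numbers $z_j$, $-n<j\le L$, by listing the coordinates of $e$ and
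then the new coordinate produced by each $R_j$. At step $j$ the coordinate
$z_{j-n}$ is replaced by $z_j$, while $z_{j-n+1},\dots,z_{j-1}$ stay fixed. By
compactness there is $\Lambda$ such that
\begin{equation}\label{jump}
|z_j-z_{j-n}|\le\Lambda\max(|z_{j-n+1}|,\dots,|z_{j-1}|).
\end{equation}
We deform $\beta$ so that at step $j$ the moving coordinate follows the broken
line
\[
z_{j-n}\to\epsilon z_{j-n}\to\epsilon z_j\to z_j .
\]
As $\epsilon$ decreases from $1$ to a small positive value, these paths avoid
$0$ by (\ref{jump}).

For each $h$--th root of unity $\zeta$ consider the ray
$\R_{>0}\,\zeta(1,\dots,1)$ and the sector
$\Omega_\zeta=\{z\ne0:|\arg(z/\zeta)|<\pi/h\}$. Suppose that at step $j$ the
deformed path passes through $t\zeta(1,\dots,1)$, $t>0$. Then the $n-1$ fixed
coordinates equal $t\zeta$. On the first segment $z_{j-n}\in\Omega_\zeta$, and
on the third $z_j\in\Omega_\zeta$. On the middle segment (\ref{jump}) gives
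$|z_j-t\zeta/\epsilon|\le\Lambda t$, so $z_j\in\Omega_\zeta$ if $\epsilon$ is
small enough in terms of $\Lambda$ and $h$. In every case $n$ consecutive terms
of the sequence lie in $\Omega_\zeta$.

The sectors are disjoint. So if $hn>L+n$, no path meets all $h$ rays. Then $Y$
is covered by $h$ open sets on each of which $\theta$ vanishes, and therefore
$\theta^h=0$. This contradiction proves the lemma.

\begin{theorem}\label{sharp}
For every $n\ge2$ and $s>2-2/n$ there are a minimal system $(X,T)$ with
$\mdim(X,T)<s$ and a null--homotopic cocycle $A:X\to SU(n)$ which has no cyclic
vector.
\end{theorem}

{\em Proof.} Choose $m$ such that
\[
\frac{\dim{\cal C}}{n(m-1)}=\frac{2m(n-1)+1}{n(m-1)}<s ,
\]
and fix $0<\eta<1/m$. We define sets of blocks ${\cal B}_j\subset{\cal C}^{p_j}$,
starting from ${\cal B}_0={\cal C}$. Let $W_j$ be a finite concatenation of
blocks from ${\cal B}_j$ which contains every element of
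${\cal B}_j\times{\cal B}_j$ up to an error $1/(j+1)$ in each coordinate. Put
${\cal B}_{j+1}={\cal B}_j^{t_j}\times\{W_j\}$. Each ${\cal B}_j$ is a product
of points and of copies of ${\cal C}$, and we call the latter free coordinates.
We take the $t_j$ so large that the proportion of free coordinates always
exceeds $1-\eta$.

Let $X_0\subset{\cal C}^\Z$ consist of the sequences which, for every $j$, are
concatenations of blocks from ${\cal B}_j$. It is closed and invariant under the
shift $T_0$. It is minimal, since every point contains every $W_j$. By
compactness there is $\bar x\in X_0$ whose restriction to each interval
$[ip_j,(i+1)p_j)$ belongs to ${\cal B}_j$. Changing the free coordinates of
$\bar x$ in $[0,p_j)$ does not take us out of $X_0$.

Let $(X,T)$ be the tower of constant height $n(m-1)$ over $X_0$, and identify
$X_0$ with its base. This system is minimal. By \cite{LW} the mean dimension of
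a subshift of ${\cal C}^\Z$ is at most $\dim{\cal C}$, and the mean dimension of
$T^L$ is $L$ times that of $T$. Hence $\mdim(X,T)<s$. Put $A(x)=a(x_0)$ for
$x\in X_0$, and $A=1$ elsewhere. This cocycle is null--homotopic.

Suppose that $A$ has a cyclic vector, so that $A^B=DS$ as in (\ref{DS}). Choose
$R$ such that $B(x)^{-1}B(x')\in O$ whenever $x,x'\in X_0$ agree on $[-R,R]$.
Let $I$ be the set of free coordinates in $(R,p_j-R)$. For $y\in{\cal C}^I$ let
$x(y)$ be the point obtained by substituting $y$ into $\bar x$, and put
$L=n(m-1)p_j$. Moving the constant factors to the left, we get
$A_L(x(y))=g_0\,g(y)$, with $g_0$ constant and $g$ as in Lemma \ref{obstr}.

On the other hand, diagonal matrices normalize row operations. So (\ref{rows})
gives $(DS)_L=D'R_L\cdots R_1$ with $D'$ diagonal of determinant one. Thus
\[
g(y)=g_0^{-1}\,B(T_0^{p_j}x(y))\,D'(y)\,R_L(y)\cdots R_1(y)\,B(x(y))^{-1}.
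\]
Each of the two values of $B$ here is a constant times an $O$--valued map. By
Gaussian elimination and Lemma \ref{elem}, the factors outside $R_L\cdots R_1$
are products of a number of $N_\pm$--valued maps which is bounded independently
of $j$. Each such map is a product of $n$ consecutive row operations. So $g$ is
a product of $L+C$ consecutive row operations, with $C$ independent of $j$.
Lemma \ref{obstr} yields
\[
m\big((1-\eta)p_j-2R-1\big)\le(m-1)p_j+C/n+1 .
\]
This fails for large $j$, because $m(1-\eta)>m-1$. The theorem is proved.

\subsection{Schr\"odinger cocycles on a strip}

Now let $G=Sp(2d,\R)$. We identify $U(d)$ with the orthogonal matrices in $G$ in
such a way that $c$ is multiplication by $i$. If $k$ is the unitary part in the
polar decomposition, then $\frac1\pi\arg\det k$ lifts to a continuous function
$\tau$ on the universal cover $\widetilde G$, with $\tau(1)=0$. There is a
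constant $C$ such that
\[
|\tau(gg')-\tau(g)-\tau(g')|\le C
\]
(see \cite{BG}), and the left hand side vanishes if $g$ or $g'$ lies over
$U(d)$. For a lift $\tilde A:X\to\widetilde G$ of a null--homotopic cocycle the
{\em rotation numbers} are
\[
\rho_\mu(\tilde A)=\lim_{L\to\infty}\frac1L\int\tau(\tilde A_L)\,d\mu .
\]
The convergence is uniform in $\mu$, so $\rho_\mu$ is continuous in $\mu$. Gauge
transformations with values in $\widetilde G$ preserve it.

A map $V$ from $X$ to real symmetric matrices defines the operators
\[
({\cal H}_x\psi)_j=\psi_{j+1}+\psi_{j-1}+V(T^jx)\psi_j
\]
on $\ell^2(\Z,\C^d)$. Their transfer matrix at energy $\lambda$ is
$S_{\lambda-V}$. By minimality the spectrum does not depend on $x$, and it is
the support of the density of states for each $\mu$. We call $\lambda$ {\em
interior} if it lies strictly between the minimum and the maximum of the
spectrum. Lift $\Sigma$ to $\widetilde G$ so that $\tau(c)=d/2$. Matrix Sturm
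theory (\cite{SB}, \cite{LiWu}) gives $\rho_\mu=d(1-{\cal N}_\mu(\lambda))$,
where ${\cal N}_\mu$ is the normalized integrated density of states. Hence
$0<\rho_\mu<d$ at interior energies.

\begin{theorem}\label{schr}
Suppose that $\mdim(X,T)=0$. For a cocycle $A:X\to Sp(2d,\R)$ the following
conditions are equivalent:

(i) $A$ is equivalent to a null--homotopic cocycle which has a lift with
$0<\rho_\mu<d$ for all $\mu$;

(ii) $A$ is equivalent to a Schr\"odinger cocycle $S_{\lambda-V}$ at an interior
energy.

\noindent The cocycle in (ii) can be chosen regular.
\end{theorem}

{\em Proof.} We have just seen that (ii) implies (i). Conversely, let $A$ be
null--homotopic, with a lift such that $3\epsilon\le\rho_\mu\le d-3\epsilon$ for
some $\epsilon>0$ and all $\mu$. Choose nonempty open sets $U,U'$ such that
$\overline U\subset U'$ and $U'$ is $L$--sparse, where $L\ge q$ and
$(C+qd)/L<\epsilon$.

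As in (\ref{kp}) we may assume that $A=kp$, with $k:X\to U(d)$ and $p$ positive
definite and supported in $U$. The gauge transformation used there is positive
definite, so it lifts to $\widetilde G$. Put $f=\tau(\tilde A)$. The defect of
$\tau$ along an orbit arises only at visits to $U$. Hence
$|\int f\,d\mu-\rho_\mu|\le C/L$.

Write $k=e^{i\pi f/d}k_0$, where $k_0:X\to SU(d)$ is null--homotopic. If
$d\ge2$, apply Theorem \ref{speed} to $k_0$ with a small nonzero function $w$
supported in $U$. This is allowed because $\mdim=0$ and every $\mu$ has full
support. So we may assume that $k_0$ is supported in $U$ and takes values in
$O$.

Choose functions $\epsilon\le w_-\le d/2\le w_+\le d-\epsilon$ which equal $d/2$
on $\overline U^{[q]}$, and which equal $\epsilon$ and $d-\epsilon$,
respectively, outside $U'^{[q]}$. Then
\[
\int w_-\,d\mu<\int f\,d\mu<\int w_+\,d\mu\quad\mbox{for all }\mu .
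\]
Replace $f-w_-$ by a positive Birkhoff average and apply Lemma \ref{coh}(ii). We
find that $f$ is cohomologous to a function $f'$ with $w_-\le f'\le w_+$. A
scalar unitary gauge transformation therefore takes $A$ to $e^{i\phi}E$, where
$\phi=\pi f'/d$. Here $E$ is the product of $k_0$ and a unitary conjugate of
$p$, so it is $(U,2r_0)$--elementary. Moreover, $0<\phi<\pi$, and $\phi=\pi/2$
on $\overline U^{[q]}$. Since
\[
e^{i\phi}=u_+(\cot\phi)\,\diag(1/\sin\phi,\,\sin\phi)\,c\,u_+(\cot\phi),
\]
Proposition \ref{crit} applies. It gives a regular cocycle $S_{-V}$ in which $V$
vanishes at two consecutive points of an orbit. The quadratic form of
${\cal H}_x$ is indefinite on the vectors supported at these two sites. Hence
the energy $0$ is interior. The theorem is proved.

\begin{corollary}\label{ue}
Suppose that $T$ is uniquely ergodic and $d\ge3$, or that $T$ is a minimal
translation of a torus and $d\ge1$. Then every null--homotopic cocycle
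$A:X\to Sp(2d,\R)$ is equivalent to a regular Schr\"odinger cocycle.
\end{corollary}

{\em Proof.} The mean dimension is zero, and there is only one rotation number.
Changing the lift adds an arbitrary even integer to it, which suffices when
$d\ge3$. Let $T$ be the translation by $\alpha$, and let $l$ be an integer
vector. The gauge transformation
$\diag(e^{2\pi i\langle l,x\rangle},1,\dots,1)\in U(d)$ gives a null--homotopic
cocycle with rotation number $\rho-2\langle l,\alpha\rangle$. These numbers are
dense modulo $2$. The corollary is proved.

\subsection{Quasi--periodic cocycles}

\begin{theorem}\label{reg}
Let $T$ be a minimal translation of a torus $X$, let $G$ be $SL_n(\C)$ or
$Sp(2d,\R)$, and let $A:X\to G$ be of class $C^r$, where
$r=0,1,\dots,\infty$ or $r=\omega$. Then $A$ is homotopic to a constant if and
only if $A^B$ takes values in $\Sigma$ for some $B:X\to G$ of class $C^r$.
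\end{theorem}

{\em Proof.} Since $T$ is homotopic to the identity, being null--homotopic is
invariant under equivalence. This proves the ``if'' part. Let $A$ be
null--homotopic. By Theorem \ref{cyclic} or Corollary \ref{ue} there is a
continuous $B^0$ such that $S^0=A^{B^0}$ is $\Sigma$--valued and regular.

Let ${\mathfrak n}'$ be the Lie algebra of $N'$. For a $\Sigma$--valued cocycle
$S$ define an operator on $C(X,{\mathfrak g})$ by
$({\cal L}\zeta)(x)=\Ad S(Tx)^{-1}\zeta(Tx)$. The product map $\Sigma^L\to G$ is
a submersion at $(S(x),\dots,S(T^{L-1}x))$ exactly when the map
\[
\Theta_x:({\mathfrak n}')^L\to{\mathfrak g},\qquad
(\nu_j)\mapsto\sum_{0\le j<L}\Ad S_j(Tx)^{-1}\nu_j
\]
is onto. This condition is open, and it persists when the orbit segment is
prolonged in either direction. By minimality there is $L$ for which it holds at
every $x$, for $S^0$ and hence for all $S$ near $S^0$. Using the right inverse
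$\Theta_x^*(\Theta_x\Theta_x^*)^{-1}$ we write every
$\zeta\in C(X,{\mathfrak g})$ as $\sum_j{\cal L}^j\nu_j$ with
$\nu_j\in C(X,{\mathfrak n}')$. Put
\[
\nu=\sum_j\nu_j,\qquad \beta=-\Ad S^{-1}\sum_{i<j}{\cal L}^i\nu_j .
\]
Then $\zeta=\nu+\Ad S\,\beta-\beta\circ T$.

The map $\Psi(S,\zeta)=(e^\nu S)^{e^\beta}$ is a real analytic map of Banach
manifolds of continuous functions, and it commutes with translations. We have
$\Psi(S,0)=S$, and by the last formula its right--trivialized derivative in
$\zeta$ at $0$ is the identity. By the implicit function theorem, for $(S,A')$
near $(S^0,S^0)$ the equation $\Psi(S,\zeta)=A'$ has a unique small solution
$\zeta=Z(S,A')$, and $Z$ is analytic.

Choose real analytic $S$ and $B$ uniformly close to $S^0$ and $B^0$, and take
$A'=A^B$. By uniqueness, $\zeta(\cdot+t)=Z(S(\cdot+t),A'(\cdot+t))$ for small
$t$. A function $f$ on the torus is of class $C^r$ if and only if
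$t\mapsto f(\cdot+t)$ is a $C^r$ map into $C(X)$ near $t=0$. Hence $\zeta$,
$\nu$ and $\beta$ are of class $C^r$. The gauge transformation $Be^{-\beta}$
takes $A$ to the $\Sigma$--valued cocycle $e^\nu S$. The theorem is proved.

\section*{Discussion}

We end with some comments on the scope of these results.

For $n=2$ a companion matrix is the transfer matrix of a Schr\"odinger operator
with a complex potential, and the critical mean dimension equals $1$. For all
$n$, Theorems \ref{cyclic} and \ref{sharp} determine the critical value, but
they do not decide what happens when $\mdim=2-2/n$ exactly.

Theorem \ref{schr} and its consequences concern a single energy. They show that
any gauge invariant property of a null--homotopic quasi--periodic symplectic
cocycle is realized by a Schr\"odinger operator on a strip, with a potential of
the same regularity. They say nothing about the other energies of that operator.
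In Theorem \ref{schr} we have not treated positive mean dimension, or energies
which are not interior.

Finally, $\Sigma\subset SL_n(\C)$ is the Steinberg cross--section, and Lemma
\ref{cross} holds for all complex semisimple groups \cite{SS}. It is natural to
expect an analogue of Theorem \ref{cyclic} for every simply connected simple
group. We do not know the critical mean dimension outside type $A$.

\end{document}
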